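# Wandering domains of Gevrey near-integrable maps: elementary proofs of the upper and lower bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Psi$ be an exact symplectic diffeomorphism of $\mathbb T^n\times\mathbb R^n$, $n\ge2$, at Gevrey-$\alpha$ distance $\varepsilon$ from a convex integrable map. Lazzarini, Marco and Sauzin proved that its wandering sets in a bounded region have measure at most $\exp(-c\,\varepsilon^{-1/(2n\alpha)})$. For $\alpha>1$, they also constructed wandering domains of Gromov capacity at least $\exp(-c\,\varepsilon^{-1/(2(n-1)(\alpha-1))})$. We give short, self-contained proofs of both results, with the same exponents.

The original construction rests on a quantitative KAM analysis of elliptic islands of large period. We replace it by a potential well that is exactly isochronous on an interval of energies, obtained from Abel's formula. The wandering polydisc and its orbit are then explicit. The upper bound comes from an almost conserved quantity, written down by means of finite differences. Neither proof uses a normal form, an invariant curve theorem or a suspension.

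## 0. Introduction

**0.1** Let $\mathbb A^n=\mathbb T^n\times\mathbb R^n$, where $\mathbb T=\mathbb R/\mathbb Z$. A set $W$ is *wandering* for a diffeomorphism $\Psi$ of $\mathbb A^n$ if $\Psi^k(W)\cap W=\emptyset$ for all $k\ge1$, and hence for all $k\neq0$. The memoir [LMS] asks how large such a set can be when $\Psi$ is exact symplectic and close to integrable.

Its answer consists of an exponentially small upper bound on the measure, and of examples with an exponentially small lower bound on the capacity. The examples are its principal and most difficult result. Our purpose is to prove both statements by elementary means.

**0.2** The upper bound belongs to Nekhoroshev theory. In [LMS], the map is first embedded in a Hamiltonian flow, by [KP] in the analytic case and by a new suspension theorem in the Gevrey case. One then applies the stability theorem of Bounemoura and Marco [BM], which in the Gevrey case depends on the normal forms of [MS1].

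Gelfreich and Vieiro [GV1, GV2] have since shown that *discrete averaging* dispenses with suspensions and normal forms for analytic maps. Combining it with Lochak's periodic approximations [Lo], they obtain the stability exponent $\frac1{2(n+1)}$.

We follow their method, with estimates in the real domain that apply to every $\alpha\ge1$. To reach the exponent $\frac1{2n\alpha}$, we use the observation of [BM] that a drifting orbit must cross a resonance of low order.

**0.3** The examples rely on Herman's synchronization mechanism, which first appeared in [MS1]; see [FS] for a later application. One subsystem serves as a clock and triggers a kick of size $1/q$ once every $q$ iterations. The kick raises the action of another subsystem by $1/q$.

To move an open set in this way, the clock needs a periodic *domain*. In [MS2] such domains come from KAM theory, with no estimate of their size. In [LMS] they are elliptic islands of a perturbed degenerate pendulum. Their area is estimated through Birkhoff normal forms of high order, uniform in three parameters, followed by Herman's invariant curve theorem. We know of no other proof of the lower bound.

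**0.4** We keep Herman's mechanism, and we borrow from [LMS, §§4.2.3 and 4.3.2] the use of quadratic kicks which preserve ellipses. The new ingredient is the clock.

Start with a slow harmonic oscillator of half-period $q$, and dig a pit at the bottom of its potential. The particle now crosses the centre quickly, as synchronization requires. It also gains an amount of time which depends on its energy. We widen the walls of the well so that it loses exactly this amount again. Finding the required widening is Abel's classical problem [LL, §12], which is linear and has an explicit solution. The outcome is a whole annulus of orbits with the same period, so there is no question of stability to settle.

The other $n-1$ degrees of freedom are all handled by a single kick. The frequencies $1/p,1/p^2,\dots$ take the place of the consecutive primes used in [LMS].

**0.5** The text is arranged as follows.

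- Section 1 gives the notation and the statements.
- Section 2 proves the stability estimate and the upper bound.
- Sections 3 and 4, which are independent of Section 2, construct the clock and the wandering domains.
- The appendix proves the few facts on Gevrey functions that we need.

## 1. Presentation of the results

### 1.1 Gevrey norms

**1.1.1** Points of $\mathbb A^n$ are written $(\theta,r)$. A map $\Psi$ is *exact symplectic* if $\Psi^*(r\cdot d\theta)-r\cdot d\theta$ is exact. We write $\Phi^H$ for the time-one map of a Hamiltonian $H$. Thus, for functions $h(r)$ and $u(\theta)$,
$$\Phi^h(\theta,r)=(\theta+\nabla h(r),\,r),\qquad \Phi^u(\theta,r)=(\theta,\,r-\nabla u(\theta)).$$

For $0<R\le\infty$, let $\overline B_R\subset\mathbb R^n$ be the closed ball of radius $R$ about $0$, and let $\mathbb A^n_R=\mathbb T^n\times\overline B_R$. For $\alpha\ge1$ and $L>0$, the norm used in [LMS] is
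$$\|f\|_{\alpha,L,R}=\sum_{\ell\in\mathbb N^{2n}}\frac{L^{|\ell|\alpha}}{\ell!^{\alpha}}\sup_{\mathbb A^n_R}|\partial^\ell f|.$$
The distance $d_{\alpha,L,R}(\Psi,\Phi^h)$ is the least value of $\sum_{i=1}^{2n}\|\xi_i\|_{\alpha,L,R}$ over the smooth maps $\xi:\mathbb A^n_R\to\mathbb R^{2n}$ such that $\Psi=\Phi^h+\xi$.

**1.1.2** In the proofs we use a variant of this norm. For a smooth, possibly vector-valued, function $f$ of $d$ variables and for $\lambda>0$, put
$$[f]_\lambda=\sum_{k\ge1}\frac{\lambda^k}{k!^\alpha}\sup\|D^kf\|,\qquad |f|_\lambda=\sup|f|+[f]_\lambda .$$
Here $\|\cdot\|$ is the Euclidean operator norm, and the suprema are taken over the domain of $f$. The following standard rules are checked in §A.1:
$$|f|_{L^\alpha}\le\|f\|_{\alpha,L,R}\le|f|_{(2nL)^\alpha}\qquad\text{for } f:\mathbb A^n_R\to\mathbb R,\tag{1.1}$$
$$|fg|_\lambda\le|f|_\lambda|g|_\lambda,\qquad \lambda^{-1}[f]_\lambda\le|Df|_\lambda\le C_{\alpha,\lambda,\Lambda}\,[f]_\Lambda\quad(\lambda<\Lambda),\tag{1.2}$$
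$$[f\circ g]_\lambda\le[f]_{\Lambda}\qquad\text{whenever }[g]_\lambda\le\Lambda.\tag{1.3}$$

### 1.2 Stability and upper bounds—Theorems A and B

In this subsection we fix $n\ge2$, $\alpha\ge1$, $L>0$ and $0<R<R_0<\infty$. We also fix a function $h(r)$ with $\|h\|_{\alpha,L,R_0}<\infty$ whose Hessian is positive definite on $\overline B_{R_0}$.

**Theorem A (Confinement of the actions).** *For $0<b<R_0-R$, there exist $\varepsilon_*,c>0$ with the following property. Let $\Psi:\mathbb A^n_{R_0}\to\mathbb A^n$ be exact symplectic, with $\varepsilon:=d_{\alpha,L,R_0}(\Psi,\Phi^h)<\varepsilon_*$. Then every orbit $(\theta^{[k]},r^{[k]})$ starting in $\mathbb A^n_R$ satisfies*
$$|r^{[k]}-r^{[0]}|\le b\qquad\text{for}\quad 0\le k\le\exp\big(c\,\varepsilon^{-\frac1{2n\alpha}}\big).$$

**Theorem B (Upper bound).** *There exist $\varepsilon_*,c>0$ with the following property. Let $\Psi$ be an exact symplectic diffeomorphism of $\mathbb A^n$, with $\varepsilon:=d_{\alpha,L,R_0}(\Psi,\Phi^h)<\varepsilon_*$. Then every measurable wandering set $W\subset\mathbb A^n_R$ has Lebesgue measure*
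$$\mu(W)\le\exp\big(-c\,\varepsilon^{-\frac1{2n\alpha}}\big).$$

The proofs are in Section 2. Theorem B is Theorem B of [LMS]. Theorem A is only that part of their Theorem A which is needed for wandering sets.

### 1.3 Examples of wandering domains—Theorem C

The *Gromov capacity* $\mathrm C_{\mathrm G}(W)$ is the supremum of $\pi\rho^2$ over the radii $\rho$ of the balls of $\mathbb R^{2n}$ which embed symplectically in $W$.

**Theorem C (Lower bound).** *Let $n\ge2$, $\alpha>1$, $L>0$ and $h(r)=\frac12|r|^2$. There exist $c>0$ and exact symplectic diffeomorphisms*
$$\Phi_j=\Phi^{u_j}\circ\Phi^{h+V_j},\qquad j\ge0,$$
*where $u_j$ and $V_j$ depend only on the angles, such that each $\Phi_j$ has an open connected wandering set $W_j\subset\mathbb A^n_3$, and*
$$\varepsilon_j:=d_{\alpha,L,\infty}(\Phi_j,\Phi^h)+\|u_j\|_{\alpha,L,\infty}+\|V_j\|_{\alpha,L,\infty}\xrightarrow[j\to\infty]{}0,$$
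$$\mathrm C_{\mathrm G}(W_j)\ge\exp\Big(-c\,\varepsilon_j^{-\frac1{2(n-1)(\alpha-1)}}\Big).\tag{1.4}$$

The proof is in Section 4. Our $\varepsilon_j$ dominates both the distance on each $\mathbb A^n_R$ and the "deviation" used in [LMS]. Since the right-hand side of (1.4) increases with $\varepsilon_j$, the statement contains Theorem C of [LMS] and its global form, their Theorem C′.

### 1.4 The clock—Theorem D

The proof of Theorem C rests on the following statement in one degree of freedom.

**Theorem D (An isochronous well with a fast centre).** *Let $\alpha>1$ and $\lambda>0$. There exist $w,C>0$ such that, for all reals $q\ge N\ge1$, one can find a function $V$ on $\mathbb T$ and an open interval $J$ with*
$$|V|_\lambda\le \frac C{N^2},\qquad \operatorname{length}(J)\ge\frac1{20q^2},$$
*and with the following property. For each $e\in J$, the equation $\ddot x=-V'(x)$ has a solution $x_e$ of energy $\frac12\dot x^2+V(x)=e$, with $x_e(0)=0$, such that*

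(i) *$x_e(t+q)=-x_e(t)$ for all $t$, and $\dot x_e(t)>0$ for $|t|<q/2$;*

(ii) *$|x_e|\le\frac14$ and $|\dot x_e|\le\frac2N$;*

(iii) *$x_e(t)\ge\min\{\frac tN,\frac{q-t}N,\frac w2\}$ for $0\le t\le q$.*

The proof is in Section 3. What matters is that $w$ and $C$ do not depend on $q$, which will be exponentially large compared with $N$.

## 2. Stability by discrete averaging

### 2.1 Finite differences

Given a map $F=\mathrm{Id}+f$ and an integer $m\ge1$, define operators on functions by
$$\Delta\varphi=\varphi\circ F-\varphi,\qquad \mathcal M=\sum_{k=1}^m\frac{(-\Delta)^{k-1}}k,\qquad \mathcal L=\Delta\mathcal M .$$
Thus $\mathcal L$ is a truncation of $\log(1+\Delta)$, and $\mathcal L\,\mathrm{Id}=\mathcal Mf$ is the interpolating vector field of [GV1]. The next lemma says that $\mathcal L$ is almost the derivative along this field. The homotopy $\mathrm{Id}+sf$ in its proof is the one used in [GV2].

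**Lemma 2.1.** *Let $0<\lambda\le1$ and $0<\kappa\le\frac12$. Let $f$ and $\varphi$ be smooth on the closed unit ball about $x\in\mathbb R^d$, and suppose that $4(m+1)^\alpha|f|_\lambda\le\kappa\lambda$. Then*
$$|\Delta^k\varphi(x)|\le\kappa^k[\varphi]_\lambda\qquad(1\le k\le m),\tag{2.1}$$
$$|\mathcal L\varphi(x)-D\varphi(x)\,\mathcal Mf(x)|\le\kappa^m[\varphi]_\lambda.\tag{2.2}$$

*Proof.* For $s\in[0,1]$, put $\gamma_j(s)=(\mathrm{Id}+sf)^j(x)$. For $j\le m$, these curves stay in the ball. Let $\nu=2(m+1)^{\alpha-1}/\kappa\ge1$. Since $\gamma_{j+1}=\gamma_j+s\,f\circ\gamma_j$, induction with (1.2) and (1.3) gives
$$[\gamma_j]_\nu\le2\nu j|f|_\lambda\le\lambda\qquad(j\le m).$$
Hence $[\varphi\circ\gamma_j]_\nu\le[\varphi]_\lambda$, and in particular
$$\frac1{i!}\big|(\varphi\circ\gamma_j)^{(i)}\big|\le i!^{\alpha-1}\nu^{-i}[\varphi]_\lambda\le(\kappa/2)^i[\varphi]_\lambda\qquad(1\le i\le m+1).\tag{2.3}$$

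Let $\Delta_s$ and $\mathcal L_s$ be the operators associated with $\mathrm{Id}+sf$. Each application of $\Delta_s$ produces a factor $s$, so $\Delta_s^k\varphi(x)=O(s^k)$. This function of $s$ is a linear combination of the $\varphi\circ\gamma_j$, with coefficients whose absolute values add up to $2^k$. Taylor's formula and (2.3) give (2.1).

For (2.2), put $\tilde\varphi=\varphi-D\varphi(x)\,\mathrm{Id}$. Then $[\tilde\varphi]_\lambda\le2[\varphi]_\lambda$, and the quantity to be bounded is $\mathcal L\tilde\varphi(x)$. For every $j\in\mathbb N$ and small $s$, Newton's formula reads
$$\tilde\varphi(\gamma_j(s))=\sum_{k=0}^m\binom jk\Delta_s^k\tilde\varphi(x)+O(s^{m+1}).$$
Modulo $s^{m+1}$, this is a polynomial in $j$ whose linear coefficient is $\mathcal L_s\tilde\varphi(x)$.

The same formula for $\mathrm{Id}$ shows that, modulo $s^{m+1}$, $\gamma_j(s)-x$ is a polynomial in $(j,s)$ divisible by $js$. Substitute it in the Taylor expansion of $\tilde\varphi$ at $x$. As $D\tilde\varphi(x)=0$, no term linear in $j$ appears. Therefore $\mathcal L_s\tilde\varphi(x)=O(s^{m+1})$.

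Finally, $\mathcal L_s\tilde\varphi(x)$ is a combination of the $\tilde\varphi\circ\gamma_j$, $j\le m$, with coefficients whose absolute values add up to at most $2^{m+1}$. Taylor's formula and (2.3) give $|\mathcal L\tilde\varphi(x)|\le2\kappa^{m+1}[\varphi]_\lambda\le\kappa^m[\varphi]_\lambda$. ∎

### 2.2 Confinement near a periodic torus

Let $h$, $\Psi$ and $\varepsilon$ be as in Theorem A.

**Proposition 2.2.** *There exist $\kappa,\delta_0,c\in(0,\frac12]$, independent of $\Psi$, with the following property. Let $T\ge1$ be an integer, let $\omega=\nabla h(r_*)\in\frac1T\mathbb Z^n$, and let the ball of radius $4\rho$ about $r_*$ lie in $\overline B_{R_0}$. Suppose that*
$$\delta:=T\rho\le\delta_0,\qquad\varepsilon\le\kappa\rho^2 .$$
*Then $|r^{[0]}-r_*|\le\kappa\rho$ implies $|r^{[k]}-r_*|\le2\rho$ for $0\le k\le\exp(c\,\delta^{-1/\alpha})$.*

*Proof.* Let $\lambda=\min\{1,L^\alpha/4\}$. The constants in $O(\cdot)$ depend only on $n,\alpha,L$ and $h$. We shall choose $\kappa$ small, and then $\delta_0$ small in terms of $\kappa$.

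*Step 1: the map $\Psi^T$.* Put $r=r_*+\rho y$ and
$$\tilde h(y)=\rho^{-2}\big(h(r_*+\rho y)-h(r_*)-\rho\,\omega\cdot y\big),\qquad|y|\le4 .$$
Then $\tilde h(y)$ lies between two fixed positive multiples of $|y|^2$, and $|\nabla\tilde h|_{3\lambda}=O(1)$. In the coordinates $(\theta,y)$, the map $\Psi$ lifts to $\mathrm{Id}+(\omega,0)+\psi$, where
$$|\psi-\rho(\nabla\tilde h,0)|_{3\lambda}\le\varepsilon/\rho\le\kappa\rho .$$

In $T$ iterations, $y$ therefore moves by at most $\kappa\delta$. On $\{|y|\le3\}$, induction with (1.3) gives $[\Psi^k]_{2\lambda}\le2\lambda+O(k\rho)\le3\lambda$ for $k\le T$. Since $T\omega\in\mathbb Z^n$, the map $\Psi^T$ lifts there to $F=\mathrm{Id}+f$, where $f=(f_1,f_2)=\sum_{k<T}\psi\circ\Psi^k$ is periodic in $\theta$ and satisfies
$$|f|_{2\lambda}=O(\delta),\qquad f_1=\delta\nabla\tilde h(y)+O(\kappa\delta),\qquad f_2=O(\kappa\delta).$$

*Step 2: the primitive.* Let $\sigma=y\cdot d\theta$. Since $\Psi$ is exact and $r_*\cdot df_1$ is exact, we have $F^*\sigma-\sigma=dS$ with $S$ periodic in $\theta$. Explicitly,
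$$dS=f_2\cdot d\theta+(y+f_2)\cdot df_1,$$
so $[S]_\lambda=O(\delta)$ by (1.2). Moreover,
$$d(S-y\cdot f_1+\delta\tilde h)=f_2\cdot(d\theta+df_1)-(f_1-\delta\nabla\tilde h)\cdot dy=O(\kappa\delta).$$
By periodicity, we can thus choose the additive constant in $S$ so that
$$y\cdot f_1-S=\delta\tilde h(y)+O(\kappa\delta).\tag{2.4}$$

*Step 3: an almost conserved quantity.* For $\delta_0$ small, Lemma 2.1 applies at all points of $\{|y|\le2\}$ with an integer $m\ge2+c'\delta^{-1/\alpha}$, where $c'>0$ depends on $\kappa$. On this set, define
$$X=\mathcal Mf,\qquad H=\sigma(X)-\mathcal MS .$$
By (2.1), $X-f$ and $\mathcal MS-S$ are $O(\kappa\delta)$. So (2.4) gives
$$H=\delta\tilde h(y)+O(\kappa\delta).\tag{2.5}$$

On $\{|y|\le1\}$, write $\sigma_F$ for the form $\sigma$ at the image point. We have
$$X\circ F=X+\mathcal Lf,\qquad(\mathcal MS)\circ F=\mathcal MS+\mathcal LS,\qquad DS\,X=\sigma_F(X+Df\,X)-\sigma(X).$$
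Combining these identities and using (2.2), we get
$$H\circ F-H=\sigma_F(\mathcal Lf-Df\,X)-(\mathcal LS-DS\,X)=O(\kappa^m\delta).\tag{2.6}$$

*Step 4: confinement.* Let $(\theta_j,y_j)$ be an orbit of $F$ with $|y_0|\le\kappa$. Suppose that $j\le\kappa^{1-m}$ and that $|y_i|\le1$ for all $i<j$. Then (2.5) and (2.6) give $\tilde h(y_j)=O(\kappa)$. For $\kappa$ small enough, this implies $|y_j|\le1$.

By induction, $|y_j|\le1$ for all $j\le2^{m-1}$. The intermediate iterates of $\Psi$ satisfy $|y|\le2$. ∎

### 2.3 Proof of Theorem A (confinement of the actions)

We may assume that $\varepsilon>0$ and that $|r^{[k]}-r^{[0]}|$ eventually exceeds $b/2$. Just before it first does so, it is at least $b/4$, because each step moves $r$ by at most $\varepsilon$.

By convexity, some component $\partial_ih$ has by then changed by at least $1/K$, where the integer $K$ depends only on $h$ and $b$. So there is a time $k_0$, up to which $|r^{[k]}-r^{[0]}|\le b/2$, such that
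$$\operatorname{dist}\big(K\partial_ih(r^{[k_0]}),\mathbb Z\big)=O(\varepsilon).$$

Let $Q=\lfloor\varepsilon^{-1/(2n)}\rfloor$. Dirichlet's theorem on simultaneous approximation gives an integer $1\le T'\le Q^{n-1}$ such that the other $n-1$ components of $T'K\nabla h(r^{[k_0]})$ are within $1/Q$ of integers. The $i$th component is within $O(T'\varepsilon)=O(1/Q)$ of an integer.

Put $T=KT'$. The map $\nabla h$ is a diffeomorphism with Lipschitz inverse, and $r^{[k_0]}$ is at distance at least $b/2$ from $\partial B_{R_0}$. For small $\varepsilon$, there is therefore a point $r_*$ with
$$T\nabla h(r_*)\in\mathbb Z^n,\qquad|r^{[k_0]}-r_*|\le\frac{C_1}{TQ},$$
where $C_1\ge K$ is a constant.

Take $\rho=C_1/(\kappa TQ)$. Then $\rho\ge1/(\kappa Q^n)\ge\sqrt\varepsilon/\kappa$, so $\varepsilon\le\kappa\rho^2$. Also $\delta=T\rho=C_1/(\kappa Q)$, so $\delta\le\delta_0$ and $5\rho\le b/2$ for small $\varepsilon$. Proposition 2.2 keeps the actions within $3\rho$ of $r^{[k_0]}$ for a further $\exp(c\,\delta^{-1/\alpha})$ iterations. Since $\delta=O(\varepsilon^{1/(2n)})$, the theorem follows. ∎

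### 2.4 Proof of Theorem B (upper bound)

We conclude as in [LMS]. By Theorem A, the sets $\Psi^k(W)$ with $0\le k\le\exp(c\,\varepsilon^{-1/(2n\alpha)})$ lie in $\mathbb A^n_{R_0}$. They are pairwise disjoint and have the same measure. Hence
$$\mu(W)\le\mu(\mathbb A^n_{R_0})\exp\big(-c\,\varepsilon^{-1/(2n\alpha)}\big).$$
The prefactor is absorbed by decreasing $c$ and $\varepsilon_*$. ∎

## 3. An isochronous well—Proof of Theorem D

We use the even bump functions $\eta_a$ of Lemma A.3. They take values in $[0,1]$, equal $1$ for $|x|\le a/2$, and vanish for $|x|\ge a$. Put
$$\omega=\pi/q,\qquad\beta=(N\omega)^{-2}.$$
The half-width $w\le\frac1{32}$ of the pit will be fixed in §3.2.

### 3.1 The time gained in the pit

Consider an oscillation of amplitude $s$ in the potential $\frac12\omega^2x^2$. Adding the pit $-\eta_w/(2N^2)$ shortens its quarter-period by $\Gamma(s)/\omega$, where
$$\Gamma(s)=\int_0^w\bigg(\frac1{\sqrt{s^2-x^2}}-\frac1{\sqrt{s^2-x^2+\beta\eta_w(x)}}\bigg)dx .$$

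On the complex open set $\{\operatorname{Re}s^2>2^{-9}\}$, both radicands have real part greater than $2^{-10}$. So $\Gamma$ is holomorphic there, and $|\Gamma|\le64w$ *whatever the value of $\beta\ge0$*.

This set contains the real $s$ with $\frac1{16}\le|s|\le1$. For such $s$, Cauchy's inequalities give $|\Gamma^{(k)}(s)|\le64w\,A^kk!$, with an absolute constant $A$. Define
$$g=(1-\eta_{1/8})\,\Gamma\quad\text{on }[-1,1],$$
with $g=0$ for $|s|\le\frac1{16}$. This function is smooth and even, and it equals $\Gamma$ for $|s|\ge\frac18$. Since $\alpha>1$, the Cauchy bounds and (1.2) give
$$|g|_{2\lambda}\le C_0w,$$
where $C_0$ depends only on $\alpha$ and $\lambda$.

### 3.2 Widening the walls

For $|s|\le1$, put
$$Y(s)=\frac{2s}\pi\int_0^{\pi/2}g(s\sin\phi)\sin\phi\,d\phi .$$
The function $Y$ is odd and vanishes for $|s|\le\frac1{16}$. Differentiation under the integral gives $|Y|_{2\lambda}\le(1+2\lambda)C_0w$.

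**Lemma 3.1 (Abel).** *For $0<s\le1$,*
$$\int_0^s\frac{Y'(z)\,dz}{\sqrt{s^2-z^2}}=g(s).$$

*Proof.* For $z>0$, a change of variable and an integration by parts give
$$Y(z)=\frac2\pi\int_0^z\frac{g(v)\,v\,dv}{\sqrt{z^2-v^2}}=\frac2\pi\int_0^zg'(v)\sqrt{z^2-v^2}\,dv.$$
Differentiate the last expression and apply Fubini's theorem. The integral in the statement becomes
$$\frac2\pi\int_0^sg'(v)\int_v^s\frac{z\,dz}{\sqrt{(z^2-v^2)(s^2-z^2)}}\,dv .$$
The inner integral equals $\pi/2$, and $g(0)=0$. ∎

We now fix $w$, depending only on $\alpha$ and $\lambda$, so that $(1+2\lambda)C_0w<\lambda$. By Lemma A.1, the map $X=\mathrm{Id}+Y$ satisfies $\frac12<X'<\frac32$, and its inverse $Z$ satisfies $|Z|_\lambda\le1+2\lambda$. The function $Z$ is odd, is defined at least on $[-\frac12,\frac12]$, and is the identity on $[-\frac1{16},\frac1{16}]$.

Define
$$V(x)=\frac{\omega^2}2\,\eta_{1/2}(x)\,Z(x)^2-\frac{\eta_w(x)}{2N^2},\qquad|x|\le\tfrac12 .$$
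This function is even and flat at $\pm\frac12$, so it defines a smooth function on $\mathbb T$. Since $\omega\le\pi/N$, we have $|V|_\lambda\le C/N^2$, with $C$ depending only on $\alpha$ and $\lambda$.

### 3.3 Conclusion of the proof of Theorem D

Let $J$ be the set of energies $e=\frac12\omega^2s^2$ with $\frac18<s<\frac16$. Its length is $\frac{\pi^2}{2q^2}\big(\frac1{36}-\frac1{64}\big)>\frac1{20q^2}$.

For such an $s$, we have $\frac1{16}<X(s)<\frac14$. On $|x|\le X(s)$, conservation of energy reads
$$\dot x^2=\omega^2\big(s^2-Z(x)^2\big)+\frac{\eta_w(x)}{N^2}.\tag{3.1}$$
The right-hand side is positive for $|x|<X(s)$ and has simple zeros at $\pm X(s)$. So the solution $x_e$ which leaves $0$ with positive velocity oscillates between these two points.

Let $\tau$ be the time it takes to reach $X(s)$. Recall that $Z=\mathrm{Id}$ on the support of $\eta_w$. Using the definition of $\Gamma$, the substitution $x=X(z)$ and Lemma 3.1, we find
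$$\begin{aligned}
\omega\tau&=\int_0^{X(s)}\frac{dx}{\sqrt{s^2-Z(x)^2+\beta\eta_w(x)}}
=\int_0^{X(s)}\frac{dx}{\sqrt{s^2-Z(x)^2}}-\Gamma(s)\\
&=\int_0^s\frac{1+Y'(z)}{\sqrt{s^2-z^2}}\,dz-\Gamma(s)=\frac\pi2+g(s)-\Gamma(s)=\frac\pi2 .
\end{aligned}$$
Thus $\tau=q/2$ for every $e\in J$. Since $V$ is even, this gives (i), together with the symmetry $x_e(q-t)=x_e(t)$.

We have $|x_e|\le X(s)<\frac14$, and (3.1) gives $\dot x_e^2\le(\frac{\pi^2}{36}+1)N^{-2}$. This proves (ii).

Finally, $x_e$ increases on $[0,q/2]$, and by (3.1) its speed is at least $1/N$ as long as $x_e\le w/2$. With the symmetry, this proves (iii). ∎

## 4. Synchronized kicks and wandering polydiscs—Proof of Theorem C

### 4.1 The map and its distance to integrability

Let $\lambda=(2nL)^\alpha$. We use Theorem D and Lemma A.3 with $4\lambda$ in place of $\lambda$. In this section, $C$ denotes various constants which depend only on $n$, $\alpha$ and $L$.

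For a large integer $p\ge\max\{n,1/w\}$, put
$$M=p^{n-2},\qquad N=p^{n-1},\qquad a=\frac1{2p},\qquad q=N^2\big\lceil|\eta_a|_{4\lambda}^n\big\rceil .$$
Then $M$ divides $q$, and Lemma A.3 gives
$$p^2\le q\le\exp\big(Cp^{\frac1{\alpha-1}}\big).\tag{4.1}$$

Let $V$ and $J$ be given by Theorem D, and regard $V$ as a function of $\theta_2$. Define $u$ on $\mathbb T^n$ by
$$u(\theta)=\frac1q\Big(-\theta_1+\frac12\sum_{i\ne2}\theta_i^2\Big)\prod_{i=1}^n\eta_a(\theta_i),\qquad\theta\in[-\tfrac12,\tfrac12]^n .$$
Our map is
$$\Phi=\Phi^u\circ F,\qquad F=\Phi^{h+V}.$$
It is exact symplectic, being a composition of Hamiltonian time-one maps.

By (1.2) and the choice of $q$, we have $|u|_{4\lambda}\le C/N^2$. The same bound holds for $|V|_{4\lambda}$, and hence for $|\nabla u|_{3\lambda}$ and $|\nabla V|_{3\lambda}$. For large $p$, Lemma A.2 and (1.1) yield
$$\varepsilon:=d_{\alpha,L,\infty}(\Phi,\Phi^h)+\|u\|_{\alpha,L,\infty}+\|V\|_{\alpha,L,\infty}\le Cp^{-2(n-1)}.\tag{4.2}$$

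### 4.2 The polydiscs

The ellipse
$$E=\{(x,y)\in\mathbb R^2: x^2+xy+y^2<a^2/16\}$$
is invariant under $(x,y)\mapsto(x+y,-x)$. On $E$ we have $|x|<a/2$, and so by invariance $|x+y|<a/2$ and $|y|<a/2$. In particular,
$$|x+ky/q|<a/2\qquad\text{for }(x,y)\in E,\quad0\le k\le q.\tag{4.3}$$

In $\mathbb A=\mathbb T\times\mathbb R$, consider the discs
$$E_\nu=\{(x,\ \nu+y/q):(x,y)\in E\},\qquad\mathcal D=\{(x_e(t),\dot x_e(t)):|t|<\tfrac18,\ e\in J\}.$$
For $\ell\in\mathbb Z$, put
$$P_\ell=E_{\ell/q}\times(-1)^\ell\mathcal D\times E_{1/p}\times E_{1/p^2}\times\dots\times E_{1/p^{n-2}} .$$
The $i$th factor refers to the coordinates $(\theta_i,r_i)$. When $n=2$, only the first two factors are present.

**Lemma 4.1 (Synchronization).** *Let $z\in P_\ell$.*

(i) *For $k=0$ and $k=q$, every angle of $F^k(z)$ is at distance less than $a/2$ from $0$.*

(ii) *For $0<k<q$, some angle of $F^k(z)$ is at distance at least $a$ from $0$.*

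*Proof.* The map $F$ acts separately on each factor. In a factor $E_\nu$, the angle at time $k$ is $k\nu+x+ky/q$. In the second factor it is $\pm x_e(t+k)$, with $|t|<\frac18$.

(i) All the frequencies $\nu$ satisfy $q\nu\in\mathbb Z$, so (4.3) settles the factors $E_\nu$. For the second factor, Theorem D gives $|x_e(t+q)|=|x_e(t)|<\frac1{4N}\le\frac a2$.

(ii) Suppose first that $M$ does not divide $k$. Write $k=p^sk'$, with $0\le s\le n-3$ and $p\nmid k'$. In the factor with $\nu=p^{-s-1}$, the number $k\nu=k'/p$ is at distance at least $1/p=2a$ from $\mathbb Z$. We conclude by (4.3).

Suppose now that $M$ divides $k$. Then $M/2\le t+k\le q-M/2$, and Theorem D gives
$$\frac14\ge x_e(t+k)\ge\min\Big\{\frac M{2N},\frac w2\Big\}=a .\qquad∎$$

**Proposition 4.2.** *We have $\Phi^q(P_\ell)=P_{\ell+1}$ for all $\ell$, and $P_0$ is wandering for $\Phi$.*

*Proof.* The gradient of $u$ vanishes wherever some angle is at distance at least $a$ from $0$. By Lemma 4.1(ii) and induction, on $P_\ell$ we have
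$$\Phi^k=F^k\quad(0\le k<q),\qquad\Phi^q=\Phi^u\circ F^q .$$
By Lemma 4.1(i), the last kick takes place in the region where
$$\nabla u=\tfrac1q(\theta_1-1,\ 0,\ \theta_3,\dots,\theta_n).$$

The second factor is therefore not kicked, and by Theorem D(i) it is multiplied by $-1$. In each factor $i\ne2$, the map $\Phi^q$ acts by
$$\Big(x,\ \nu+\frac yq\Big)\longmapsto\Big(x+y,\ \nu+\frac{\delta_{i1}}q-\frac xq\Big),$$
where $\delta_{i1}$ is the Kronecker symbol. By the invariance of $E$, this sends $E_\nu$ onto $E_{\nu+\delta_{i1}/q}$. Hence $\Phi^q(P_\ell)=P_{\ell+1}$.

It follows that $\Phi^{\ell q+k}(P_0)=F^k(P_\ell)$ for $0\le k<q$. If $k\neq0$, this set misses $P_0$ by Lemma 4.1. If $k=0$ and $\ell\neq0$, it misses $P_0$ because $|qr_1-\ell|<a/2$ on $P_\ell$. ∎

### 4.3 Conclusion of the proof of Theorem C

The set $P_0$ is open and connected. Each action on it has absolute value at most $2/p$, so $P_0\subset\mathbb A^n_3$.

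Each $E_\nu$ is an ellipse of area
$$\frac{\pi a^2}{8\sqrt3\,q}\ge\frac1{20p^2q}\ge\frac1{20q^2}.$$
The time–energy map $(t,e)\mapsto(x_e(t),\dot x_e(t))$ preserves area. It is injective on the rectangle $(-\frac18,\frac18)\times J$, by Theorem D(i). This rectangle contains an ellipse of area at least $\frac\pi4\cdot\frac1{80q^2}>\frac1{110q^2}$.

Every factor of $P_0$ thus contains a symplectic image of the round disc of area $\frac1{110q^2}$. A product of $n$ equal round discs contains the ball of the same radius. By (4.1) and (4.2),
$$\mathrm C_{\mathrm G}(P_0)\ge\frac1{110q^2}\ge\exp\big(-Cp^{\frac1{\alpha-1}}\big)\ge\exp\Big(-c\,\varepsilon^{-\frac1{2(n-1)(\alpha-1)}}\Big),$$
with $c$ independent of $p$. Theorem C follows on taking $p=p_0+j$ with $p_0$ large, $\Phi_j=\Phi$ and $W_j=P_0$. ∎

## Appendix A. Gevrey estimates

The facts below are classical; compare the appendix of [MS1]. We prove them to keep the paper self-contained.

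### A.1 Proof of (1.1)–(1.3)

Inequality (1.1) follows from
$$\max_{|\ell|=k}|\partial^\ell f|\le\|D^kf\|\le\sum_{|\ell|=k}\Big(\frac{k!}{\ell!}\Big)^\alpha|\partial^\ell f|,\qquad\sum_{|\ell|=k}\frac1{\ell!^\alpha}\le\Big(\frac{(2n)^k}{k!}\Big)^\alpha .$$

The product rule in (1.2) follows from Leibniz's formula and $\binom kj\le\binom kj^\alpha$. The bounds on $Df$ follow from the identity
$$|Df|_\lambda=\sum_{k\ge1}k^\alpha\lambda^{k-1}k!^{-\alpha}\sup\|D^kf\|.$$

For (1.3), Faà di Bruno's formula gives, with suprema understood,
$$\frac{\|D^k(f\circ g)\|}{k!}\le\sum_{j\ge1}\frac{\|D^jf\|}{j!}\sum_{\substack{k_1+\dots+k_j=k\\k_i\ge1}}\ \prod_{i=1}^j\frac{\|D^{k_i}g\|}{k_i!}.$$
Since $j!\,k_1!\cdots k_j!\le k!$, this remains true when all the factorials are raised to the power $\alpha$. Multiplying by $\lambda^k$ and summing over $k$ gives (1.3).

Write $[\,\cdot\,]_{\lambda,m}$ for the sum truncated at order $m$. The same computation shows that
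$$[f\circ g]_{\lambda,m}\le[f]_\Lambda\qquad\text{whenever }[g]_{\lambda,m}\le\Lambda.\tag{A.1}$$

### A.2 Inverse functions and flows

**Lemma A.1.** *Let $Y$ be a smooth real function on a compact interval, with $[Y]_{2\lambda}<\lambda$. Then $|Y'|<\frac12$, and the inverse $Z$ of $\mathrm{Id}+Y$ satisfies $[Z]_\lambda\le2\lambda$.*

*Proof.* The first claim is immediate, so $Z$ is smooth. Fix $m$. The function $\zeta(s)=[Z]_{s,m}$ is continuous, and $\zeta(0)=0$. Since $Z=\mathrm{Id}-Y\circ Z$, inequality (A.1) gives $\zeta(s)\le s+[Y]_{\zeta(s)}$.

Therefore $\zeta$ cannot take the value $2\lambda$ on $[0,\lambda]$, and so $\zeta(\lambda)<2\lambda$. Now let $m\to\infty$. ∎

**Lemma A.2.** *Let $h=\frac12|r|^2$, and let $V$ and $u$ be smooth on $\mathbb T^n$, with $|\nabla V|_{3\lambda}<\lambda/2$. Then the natural lifts to $\mathbb R^{2n}$ satisfy*
$$|\Phi^u\circ\Phi^{h+V}-\Phi^h|_\lambda\le2|\nabla V|_{3\lambda}+|\nabla u|_{3\lambda}.$$

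*Proof.* For $0\le t\le1$, let $\varphi_t$ and $S_t$ be the flows of $h+V$ and of $h$. The map $S_t$ is linear, of norm at most $2$. With $K=(0,-\nabla V)$, we have
$$\varphi_t=S_t+\int_0^tS_{t-\tau}\,K\circ\varphi_\tau\,d\tau.\tag{A.2}$$

By the variational equations, the derivatives of $\varphi_t$ of any given positive order are bounded, uniformly in $t$. So $\zeta(s)=\sup_t[\varphi_t]_{s,m}$ is continuous, and $\zeta(0)=0$. By (A.1) and (A.2), $\zeta(s)\le2s+2[K]_{\zeta(s)}$. Hence $\zeta$ cannot take the value $3\lambda$ on $[0,\lambda]$. Letting $m\to\infty$, we get $[\varphi_t]_\lambda\le3\lambda$.

Now (A.2) and (1.3) give $|\varphi_1-S_1|_\lambda\le2|\nabla V|_{3\lambda}$. Likewise, (1.3) gives $|\Phi^u\circ\varphi_1-\varphi_1|_\lambda\le|\nabla u|_{3\lambda}$. ∎

### A.3 Bump functions

The next estimate is that of [MS2, Lemma 3.3]. We obtain it by the infinite convolution of [H, §1.3].

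**Lemma A.3.** *Let $\alpha>1$ and $\lambda>0$. There is $C>0$ such that, for $0<a\le1$, there exists a smooth even function $\eta_a:\mathbb R\to[0,1]$ which equals $1$ for $|x|\le a/2$, vanishes for $|x|\ge a$, and satisfies*
$$|\eta_a|_\lambda\le\exp\big(Ca^{-\frac1{\alpha-1}}\big).$$

*Proof.* For $k\ge1$, put $a_k=\lambda\big(\frac4{m+k}\big)^\alpha$. Then $\sum_ka_k\le\lambda4^\alpha m^{1-\alpha}/(\alpha-1)$. This is at most $a/4$ for a suitable positive integer $m=O(a^{-1/(\alpha-1)})$.

Let $\eta_a$ be the convolution of the indicator function of $[-\frac{3a}4,\frac{3a}4]$ with the uniform probability densities on all the intervals $[-a_k,a_k]$. It is even and takes the required values.

The derivative of the $k$th density is a measure of total variation $1/a_k$. Hence $\eta_a$ is smooth, with $|\eta_a^{(k)}|\le(a_1\cdots a_k)^{-1}$. Therefore
$$|\eta_a|_\lambda\le\sum_{k\ge0}\bigg(4^{-k}\binom{m+k}k\bigg)^\alpha\le\sum_{k\ge0}2^{\alpha(m-k)}\le2^{\alpha m+1}.\qquad∎$$
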